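# Certified Analysis of Superconducting Qubit Layouts Using Two Linear Circuits

Claude

*Autonomous unpublished manuscript*

**Abstract**—Field solvers such as InductEx reduce a qubit layout to capacitances and inductances. Qubit and resonator frequencies are then computed by perturbation theory or truncated diagonalization, with no guarantee on the error. We replace these estimates with proven upper and lower bounds.

We show that the exact one-quantum frequencies of a lumped transmon chip lie, level by level, between the normal-mode frequencies of two classical linear circuits with explicitly modified junction inductances. The full cosine potentials and all counter-rotating terms are kept, no Hilbert space is truncated, and the modes may be resonant with one another. The hypothesis is an explicit inequality which can hold with several hundred couplings. For the qubit–resonator pairs of the chip of Crowe et al., the intervals are 4–7 MHz wide for the qubits and at most 40 kHz wide for the resonators.

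The frequencies of an extracted circuit can therefore be certified at the cost of linear mode analysis. Anharmonicities and dispersive shifts are not covered.

## I. Extended Abstract

A superconducting chip is checked before fabrication in two steps. A field solver turns the layout into a circuit, and the circuit is quantized to find its frequencies. Crowe et al. [1] did this with InductEx for two transmons and a tunable coupler, treating each transmon as isolated [2]. Black-box and energy-participation quantization [3], [4] include the coupled modes, and recent versions handle very general environments [5], [6]. Tensor-network and flow methods reach about a hundred qubits [7], [8]. These methods obtain the spectrum from an expansion or a truncation. The self-consistent harmonic approximation [9] instead renormalizes the Josephson energy, also without an error bound. Bootstrap methods [10] bound excitation energies from above.

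Here we bound the frequencies from both sides. To our knowledge this is the first explicit enclosure for a general capacitively coupled transmon circuit. The derivation combines a correlation inequality in the style of [11]–[13], sum rules [14], and a variant of Lehmann's eigenvalue bounds [15]. These tools are known. The new step is to control all the many-body quantities they require by isolated-transmon data and the coupling matrix.

Energies are quoted as frequencies, and matrix inequalities refer to the positive semidefinite order. The extracted circuit has $M$ coordinates and the Hamiltonian

$$H=\tfrac12\, n\cdot An+\sum_{j=1}^M V_j(\varphi_j),\qquad A=4e^2C^{-1},\qquad n=-i\nabla ,$$

where the capacitance matrix $C$ is positive definite. For $j\le N$, the coordinate $\varphi_j$ is a $2\pi$-periodic junction phase and $V_j=K_j(1-\cos\varphi_j)$. For $j>N$, it is a real resonator coordinate and $V_j=K_j\varphi_j^2/2$. All $K_j$ are positive and offset charges are zero. A SQUID with negligible loop inductance counts as one junction with flux-dependent $K_j$.

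The spectrum is discrete. Let $\psi>0$ be the ground state, $E_0$ its energy, and $\langle\cdot\rangle$ the average in it. Let $\omega_1\le\omega_2\le\cdots$ be the excitation energies of the eigenstates that are odd under $\varphi\to-\varphi$. A weak voltage drive excites only these states, and the lowest of them give the dressed qubit, coupler and resonator frequencies.

For a positive diagonal matrix $K'$, let $\Omega_k(K')^2$ be the $k$th smallest eigenvalue of $AK'$. Then $\Omega_k(K')$ is the $k$th normal-mode frequency of the linear circuit with inductive energies $K'$, and it increases with $K'$.

Three groups of constants enter the result. The first describes the couplings. With $D$ the diagonal part of $A$, put

$$w=D^{-1/2}AD^{-1/2}-I,\quad \kappa=\|w\|,\quad \nu_j=\sqrt{A_{jj}K_j},\quad S=\sum_{j,k}w_{jk}^2\nu_k .$$

The second describes each junction through the isolated transmon $\tfrac a2n^2+V_j$. Let $q_j$ be its ground-state phase density for $a=A_{jj}$, and $\hat q_j$ the density for $a=1/(A^{-1})_{jj}$. Let $c_j^-$ and $v_j$ be the mean and variance of $\cos\varphi$ under $q_j$, and let $c_j^+$ be its mean under $\hat q_j$. Put

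$$\rho_j=\frac{\hat q_j(0)}{q_j(0)},\qquad \zeta_j=\frac{4\pi^2\rho_j}{\int_{-\pi}^{\pi}d\varphi/q_j},\qquad \delta_j=\frac{(1+\kappa)\nu_j^2\rho_jv_j}{c_j^-},$$

$$\eta=\frac{1+\kappa}{1-\kappa}\max_j\frac{\zeta_j}{1-\zeta_j}.$$

We set $\delta_j=0$ for resonators and assume $\kappa<1$ and $\zeta_j<1$. In the transmon regime $\eta$ is exponentially small.

The third is a threshold. Fix $m\le M$, and let $T_0$ be the $(m+1)$th odd excitation energy of the uncoupled circuit, in which $A$ is replaced by $D$. For $m=M$ this is typically the third excited level of the lowest transmon. Put

$$T=T_0\Big(1-\frac\kappa2-\frac12\sqrt{\kappa^2+S/T_0}\Big).$$

**Theorem.** *Let $K^+$ have junction entries $c_j^+K_j$ and unchanged resonator entries, and put $\Omega_k^+=\sqrt{1+\eta}\;\Omega_k(K^+)$. Suppose that*

$$T>\Omega_m^+,\qquad \big(T^2-(\Omega_m^+)^2\big)^2>T^2\max_j\delta_j. \tag{1}$$

*For $k\le m$ define*

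$$\beta=\frac{(\Omega_m^+)^2}{T^2-(\Omega_m^+)^2},\qquad \sigma_{jk}=\frac{\delta_j}{T^2-(\Omega_k^+)^2-\beta\delta_j}.$$

*Let $K^{-}$ have junction entries $(1-\sigma_{jk})c_j^-K_j$ and unchanged resonator entries. Then exactly $m$ odd excitation energies lie below $T$, and*

$$\boxed{\ \Omega_k(K^-)\le\omega_k\le\Omega_k^+\ }$$

Condition (1) ensures $0\le\sigma_{jk}<1$. Using $\sigma_{jm}$ for every $k$ gives slightly wider intervals from a single pair of linear circuits.

The derivation begins with the phase fluctuations of one junction inside the chip. We use Ginibre's duplicated variables [11] and treat a wave function as a positive kernel, as in [16]. Analogous monotonicity is known for sine-Gordon measures [12] and periodic Gaussians [13].

**Lemma 1.** *Let $p_j$ be the density of $\varphi_j$ in the state $\psi$. Then $c_j^-\le\langle\cos\varphi_j\rangle\le c_j^+$ and $p_j\le\rho_jq_j$.*

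*Proof.* Take two circuits with the same potential $V=\sum V_j$, kinetic matrices $A\le A'$, and ground states $\psi,\psi'$. The function $\Psi(x,z)=\psi(x-z)\psi'(x+z)$ is a positive eigenfunction, and hence the ground state, of $\mathcal K+\mathcal V$, where

$$\mathcal K=\tfrac18(n_x-n_z)\cdot A(n_x-n_z)+\tfrac18(n_x+n_z)\cdot A'(n_x+n_z),$$

$$\mathcal V=V(x-z)+V(x+z).$$

We claim that $\Psi$ is a positive semidefinite (PSD) kernel. In the basis $e^{i(k\cdot x-l\cdot z)}$, the operator $e^{-t\mathcal K}$ multiplies a kernel by

$$g(k)g(l)\exp\big[t\,k\cdot(A'-A)l/4\big]$$

with $g>0$. In the position basis, $e^{-t\mathcal V}$ multiplies it by

$$\tilde g(x)\tilde g(z)\exp\Big[2t\sum_{j\le N}K_j\cos x_j\cos z_j\Big]$$

with $\tilde g>0$. Both multipliers are PSD kernels, so by the Schur product theorem both operators preserve PSD kernels. By the Trotter formula, so does $e^{-t(\mathcal K+\mathcal V)}$. Apply this semigroup to $f(x)f(z)$ with square-integrable $f>0$, normalize, and let $t\to\infty$. The limit is proportional to $\Psi$, which proves the claim.

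The pointwise square $\Psi^2$ is also PSD. Integrating out all coordinates except $x_j,z_j$ shows that $p_j(x-z)p_j'(x+z)$ is PSD on the circle. Test this kernel against $\sin x$, and then against the difference of point masses at $\pm\varphi/2$. Since the densities are even, the results are

$$\langle\cos\varphi_j\rangle\ge\langle\cos\varphi_j\rangle',\qquad \frac{p_j(\varphi)}{p_j(0)}\le\frac{p_j'(\varphi)}{p_j'(0)}. \tag{2}$$

For any $a>A_{jj}$, the matrix $A$ lies below a diagonal matrix with $j$th entry $a$ and sufficiently large other entries. For any $0<a<1/(A^{-1})_{jj}$, it lies above a diagonal matrix with $j$th entry $a$ and sufficiently small positive other entries. Diagonal matrices have product ground states. Applying (2) and letting $a$ tend to each endpoint gives the cosine bounds and

$$\frac{\hat q_j(\varphi)}{\hat q_j(0)}\le \frac{p_j(\varphi)}{p_j(0)}\le \frac{q_j(\varphi)}{q_j(0)}.$$

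Integrating the left inequality gives $p_j(0)\le\hat q_j(0)$. The right inequality then gives $p_j\le\rho_jq_j$. ∎

Next we bound three moments of the charge absorption spectrum. Let $\Psi_i$ be real orthonormal odd eigenfunctions with excitation energies $\omega_i$, and define

$$g_i=\int\Psi_i\nabla\psi\in\mathbb R^M,\qquad \mu_p=2\sum_i\omega_i^p\,g_ig_i^{\mathsf T}.$$

Write $\bar K=\operatorname{diag}\langle V_j''\rangle$ and $\delta=\operatorname{diag}(\delta_j)$.

**Lemma 2.** *The moments satisfy*

$$\mu_1=\bar K,\qquad \mu_3\le\bar KA\bar K+\bar K\delta,\qquad (1+\eta)^{-1}A^{-1}\le\mu_{-1}\le A^{-1}.$$

*Proof.* Put $L=H-E_0$. Differentiating $L\psi=0$ and integrating by parts give, respectively,

$$L\,\partial_j\psi=-V_j'\psi,\qquad 2(f\psi,Lg\psi)=\langle\nabla f\cdot A\nabla g\rangle. \tag{3}$$

Since $\nabla\psi$ is odd, the odd eigenstates exhaust the spectral sums. Thus

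$$(\mu_1)_{jk}=-2\int\partial_j\psi\,V_k'\psi=\bar K_{jk},\qquad (\mu_3)_{jk}=A_{jk}\langle V_j''V_k''\rangle .$$

The first identity, applied to an isolated transmon, shows that $c_j^->0$. Lemma 1 then gives $\bar K>0$.

For any PSD matrix $\Gamma$, the Schur product theorem and $A\le(1+\kappa)D$ give

$$A\circ\Gamma\le(1+\kappa)\operatorname{diag}(A_{jj}\Gamma_{jj}), \tag{4}$$

where $\circ$ is the entrywise product. This removes the unknown correlations between different junctions. Take $\Gamma$ to be the covariance matrix of the $V_j''$, so that $\mu_3=\bar KA\bar K+A\circ\Gamma$. Lemma 1 gives

$$\operatorname{Var}(\cos\varphi_j)\le\langle(\cos\varphi_j-c_j^-)^2\rangle\le\rho_jv_j,$$

and the bound on $\mu_3$ follows.

For $s\in\mathbb R^M$, the variational formula for $L^{-1}$ and (3) give

$$s\cdot\mu_{-1}s=\sup_f\frac{\langle s\cdot\nabla f\rangle^2}{\langle\nabla f\cdot A\nabla f\rangle}.$$

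By Cauchy–Schwarz this is at most $s\cdot A^{-1}s$.

For the reverse bound take $f=\sum_jt_jf_j(\varphi_j)$, with $f_j=\varphi_j$ for resonators. For junctions we use the standard trial function for diffusion in a periodic potential [17]:

$$f_j'=\frac{1-2\pi/(I_jp_j)}{1-4\pi^2/I_j},\qquad I_j=\int_{-\pi}^{\pi}\frac{d\varphi}{p_j}.$$

Then $f_j$ is periodic, $\langle f_j'\rangle=1$, and $\langle f_j'^2\rangle=(1-4\pi^2/I_j)^{-1}$. Lemma 1 gives $4\pi^2/I_j\le\zeta_j$, so $\operatorname{Var}f_j'\le\zeta_j/(1-\zeta_j)$.

Optimizing over $t$ gives $\mu_{-1}\ge(A+A\circ\Gamma')^{-1}$, where $\Gamma'$ is the covariance matrix of the $f_j'$. By (4) and $D\le A/(1-\kappa)$, we have $A\circ\Gamma'\le\eta A$. ∎

A lower bound also requires that no additional level has dropped into the band of interest.

**Lemma 3.** *If $T>0$, then $\omega_{m+1}\ge T$.*

*Proof.* Let $\chi_j>0$ be the ground state of $h_j=\tfrac12A_{jj}n_j^2+V_j$, with energy $e_j$. Put

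$$u_j=-\chi_j'/\chi_j,\qquad b_j=\sqrt{A_{jj}/2}\,(\partial_j+u_j).$$

Then $H_0:=\sum_j(h_j-e_j)=\sum_jb_j^\dagger b_j$ and $[b_j,b_j^\dagger]=A_{jj}u_j'$.

This commutator is at most $\nu_j$. For a resonator it equals $\nu_j$. For a junction, differentiate $\tfrac12A_{jj}(u_j^2-u_j')=V_j-e_j$ twice and evaluate at a maximum of $u_j'$. There $u_j''=0$ and $u_j'''\le0$, so $A_{jj}u_j'^2\le V_j''\le K_j$, as required.

Since $\partial_j=(b_j-b_j^\dagger)/\sqrt{2A_{jj}}$ and $w_{jj}=0$,

$$H-\sum_je_j=H_0+\frac12\sum_{j,k}w_{jk}b_j^\dagger b_k-\frac14\sum_j(b_j^\dagger B_j+B_j^\dagger b_j),$$

where $B_j=\sum_kw_{jk}b_k^\dagger$. The second term is at least $-\kappa H_0/2$. For any $t>0$, completing the square bounds the last sum above by $tH_0+t^{-1}\sum_jB_j^\dagger B_j$. Moreover,

$$\sum_jB_j^\dagger B_j=\sum_{k,l}(w^2)_{kl}b_l^\dagger b_k+\sum_k(w^2)_{kk}[b_k,b_k^\dagger]\le\kappa^2H_0+S .$$

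The trial state $\prod_j\chi_j$ gives $E_0\le\sum_je_j$. Therefore

$$H-E_0\ge\theta H_0-\frac S{4t},\qquad\theta=1-\frac\kappa2-\frac t4-\frac{\kappa^2}{4t}.$$

The case $w=0$ is trivial. Otherwise choose $t=\sqrt{\kappa^2+S/T_0}$. Then $\theta T_0-S/(4t)=T>0$, so $\theta>0$. The min–max principle on the odd subspace finishes the proof. ∎

**Proof of the theorem.** Put

$$z_i=\sqrt{2\omega_i}\,\bar K^{-1/2}g_i,\qquad X=\bar K^{1/2}A\bar K^{1/2},\qquad Y^{-1}=\sum_i\omega_i^{-2}z_iz_i^{\mathsf T}.$$

Lemma 2 becomes

$$\sum_iz_iz_i^{\mathsf T}=I,\qquad \sum_i\omega_i^2z_iz_i^{\mathsf T}\le X+\delta,\qquad X\le Y\le(1+\eta)X. \tag{5}$$

By the first identity, $Y^{-1}$ is a compression of $\operatorname{diag}(\omega_i^{-2})$. Let $y_1\le\dots\le y_M$ be the eigenvalues of $Y$. Eigenvalue interlacing, (5) and $\bar K\le K^+$ give

$$\omega_k^2\le y_k\le(\Omega_k^+)^2\qquad(k\le M).$$

This is the upper bound. With (1) and Lemma 3, it shows that exactly $m$ of the $\omega_i$ lie below $T$, and that exactly $m$ of the $y_i$ lie below $\tau=T^2$. We may assume that $\tau$ is not an eigenvalue of $Y$, by lowering $T$ slightly and passing to the limit at the end.

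Fix $k\le m$ and $0<\lambda<\Omega_k(K^-)^2$, with $\lambda$ not an eigenvalue of $Y$. Write $n_+$ for the number of positive eigenvalues of a matrix, and set

$$Q=\sum_i\frac{(\omega_i^2-\lambda)(\tau-\omega_i^2)}{\omega_i^2}\,z_iz_i^{\mathsf T}.$$

A coefficient is positive only when $\lambda<\omega_i^2<\tau$, so at least $n_+(Q)$ levels lie in that range. It therefore suffices to prove $n_+(Q)\ge m-k+1$. This forces $\omega_k^2>\lambda$, and we can then let $\lambda$ increase to $\Omega_k(K^-)^2$.

Expanding the coefficient and using (5) gives

$$Q\ge F-\delta,\qquad F=F_0(\tau-Y),\qquad F_0=I-\lambda Y^{-1}.$$

Counting the eigenvalues of $Y$ on each side of $\tau$ gives $n_+(F_0)-n_+(F)=M-m$. Partial fractions give

$$(\tau-\lambda)F^{-1}=F_0^{-1}+Y(\tau-Y)^{-1}\le F_0^{-1}+\beta I. \tag{6}$$

For any invertible symmetric $G$ and any symmetric $Z$, the two Schur complements of $\begin{pmatrix}G&Z\\Z&I\end{pmatrix}$ give the inertia identity

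$$n_+(G-Z^2)+M=n_+(G)+n_+(I-ZG^{-1}Z). \tag{7}$$

Let $\sigma=\operatorname{diag}_j(\sigma_{jk})$. By (6) and $\lambda\le(\Omega_k^+)^2$,

$$(\tau-\lambda)\big(I-\delta^{1/2}F^{-1}\delta^{1/2}\big)\ge\big[\tau-(\Omega_k^+)^2-\beta\delta\big]-\delta^{1/2}F_0^{-1}\delta^{1/2}.$$

The bracket is a positive diagonal matrix by (1). Hence the right side is congruent to $I-\sigma^{1/2}F_0^{-1}\sigma^{1/2}$. Applying (7) to $(F,\delta^{1/2})$ and to $(F_0,\sigma^{1/2})$ yields

$$n_+(Q)\ge n_+(F-\delta)\ge n_+(F_0-\sigma)-(M-m).$$

Finally, $Y\ge X$ and Lemma 1 give

$$\bar K^{1/2}(F_0-\sigma)\bar K^{1/2}\ge\bar K(I-\sigma)-\lambda A^{-1}\ge K^--\lambda A^{-1}.$$

The last matrix has at least $M-k+1$ positive eigenvalues, because $\lambda<\Omega_k(K^-)^2$. Thus $n_+(Q)\ge m-k+1$. ∎

Solver error can be included in the same way. Suppose only $C^{\min}\le C\le C^{\max}$ is known. Use $C^{\min}$ for $q_j$, $\nu_j$ and the upper circuit, and $C^{\max}$ for $\hat q_j$ and the lower circuit. Replace $\kappa$ and $T$ by upper and lower bounds valid over that range. By (2), every inequality in the proof remains valid.

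The size of the intervals follows from the standard Mathieu expansions [2], [18]. For an isolated transmon, put $E_C=a/8$, $\nu=\sqrt{aK}$ and $\xi=\sqrt{2E_C/K}$. Then

$$c=1-\frac\xi2-\frac{\xi^3}{128}-\cdots,\qquad v=\frac{\xi^2}2-\frac{3\xi^3}{16}+\cdots,\qquad \zeta\approx63\,\xi^{-3/2}e^{-4/\xi},$$

and the third excited level lies $3\nu-E_C(6+45\xi/16+\cdots)$ above the ground state. Up to terms of order $E_C\xi^2$, the theorem gives

$$\nu-E_C-E_C\xi/4\ \le\ \omega_1\ \le\ \nu-E_C-E_C\xi/8 .$$

The lower bound is exact at this order. The error of the usual first-order value $\nu-E_C$ is twice the width of the interval. In a coupled chip, each junction contributes to the width in proportion to its energy participation, so resonator intervals are much narrower.

We now apply the theorem to the chip of [1]. Its qubit–coupler capacitances are not reported, so we treat each transmon with its own readout resonator and take $M=m=2$. We read the reported transmon capacitance $C_q$ as a capacitance to ground and denote the readout coupling by $C_c$. The resonator is represented by its fundamental quarter-wave mode, with the reported frequency $f_r$ and a mode capacitance $C_r$ equal to half the reported total. The normal modes solve

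$$(\Lambda_q-\Omega^2)(\Lambda_r-\Omega^2)=\kappa^2\Omega^4,$$

$$\Lambda_q=\frac{4e^2K_1^\pm}{C_q+C_c},\qquad\Lambda_r=\frac{f_r^2C_r}{C_r+C_c},\qquad\kappa^2=\frac{C_c^2}{(C_q+C_c)(C_r+C_c)}.$$

Here $4e^2=154.96183$ GHz·fF and $K_1/I_c=0.4966835$ GHz/nA.

The tables were evaluated by hand. The isolated-transmon inputs come from the series above, with the conservative replacements $c^+=1-\hat\xi/2$, $c^-=1-\xi/2-\xi^3/64$, $\rho v=\xi^2/2$ and $\eta=10^{-6}$, where $\xi$ and $\hat\xi$ belong to $q$ and $\hat q$. Results are rounded outward. This is ordinary special-function evaluation rather than interval arithmetic, and it treats the reported circuit values as exact.

**Table I. Circuit inputs and constants**

| | Qubit 1 | Qubit 2 | Qubit 2 at $\Phi_0/2$ | Coupler |
|---|---|---|---|---|
| $C_q$ (fF) | 108 | 108 | 108 | 126 |
| $C_c$ (fF) | 7.59 | 7.72 | 7.72 | 6.54 |
| $C_r$ (fF) | 372 | 361 | 361 | 370 |
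| $I_c$ (nA) | 30 | 40 | 20 | 35 |
| $f_r$ (GHz) | 6.55 | 6.66 | 6.66 | 6.51 |
| $c^-$ | 0.92490 | 0.93501 | 0.90804 | 0.93510 |
| $c^+$ | 0.92502 | 0.93510 | 0.90822 | 0.93517 |
| $\delta$ (GHz²) | 0.253 | 0.250 | 0.257 | 0.189 |
| $T$ (GHz) | 11.7 | 13.7 | 9.3 | 12.0 |
| $10^3\sigma$, $k=1$ | 2.14 | 1.54 | 3.47 | 1.52 |
| $10^3\sigma$, $k=2$ | 2.68 | 1.74 | 6.02 | 1.85 |

**Table II. Frequency intervals (GHz)**

| | Transmon value in [1] | Transmon interval | Resonator interval |
|---|---|---|---|
| Qubit 1 | 4.43 | 4.2915–4.2965 | 6.49176–6.49179 |
| Qubit 2 | 5.16 | 4.9790–4.9832 | 6.60063–6.60067 |
| Qubit 2 at $\Phi_0/2$ | 2.58 | 3.4685–3.4750 | 6.59627–6.59630 |
| Coupler | 4.47 | 4.3546–4.3582 | 6.45829–6.45831 |

The first qubit lies about 135 MHz below its reported frequency, mainly because the readout capacitor loads it. First-order quartic perturbation theory in the normal modes [3], [4] includes this loading and gives 4.2996 GHz, which is still outside the interval.

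The second qubit and the coupler are lowered for the same reason. At half flux, a junction ratio of three halves the Josephson energy. The frequency scales roughly as the square root of that energy, whereas the value in [1] is half the zero-flux frequency. This accounts for the large discrepancy in the third row.

Chip size enters the constants through $S$. As an illustration, take 300 coupled pairs with $|w_{jk}|\le0.03$ and $\nu_j+\nu_k\le12$ GHz, corresponding to couplings of up to 90 MHz. Suppose that $\kappa\le0.1$, $T_0=12.3$ GHz, $\delta_j\le0.27$ GHz² and $\Omega_M^+\le7$ GHz. Then $S\le3.24$ GHz and $T>8.46$ GHz, so (1) holds. For a 5 GHz qubit, $\sigma_{jk}<0.006$, which contributes at most about 15 MHz to the width. Condition (1) eventually fails as more couplings are added. The upper bounds do not require it.

In conclusion, two linear circuits enclose the exact one-quantum frequencies of a coupled transmon chip, with the full Josephson nonlinearity retained. For the pairs considered, the intervals are narrow enough to exclude the isolated-transmon estimates, and for the first qubit they also exclude the first-order normal-mode estimate. The guarantee applies to the lossless lumped circuit at zero offset charge. It does not bound the effect of electromagnetic modes omitted from that circuit, and it does not certify anharmonicities or dispersive shifts, which involve two-quantum states.

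## References

[1] S. Crowe, B. Taylor, N. Ferrante, B. Liu, and S. Berggren, "Analysis of superconducting qubit layouts using InductEx," arXiv:2309.07336, 2023.

[2] J. Koch et al., "Charge-insensitive qubit design derived from the Cooper pair box," *Phys. Rev. A* 76, 042319, 2007.

[3] S. E. Nigg et al., "Black-box superconducting circuit quantization," *Phys. Rev. Lett.* 108, 240502, 2012.

[4] Z. K. Minev et al., "Energy-participation quantization of Josephson circuits," *npj Quantum Inf.* 7, 131, 2021.

[5] P. Gigon, P. Rabl, and A. Parra-Rodriguez, "Immittance formulas for exact blackbox quantization and divergence-free effective models in circuit QED," arXiv:2608.26027, 2026.

[6] K. Yu, Q. Guan, and L. Jin, "Unified reconstruction of bare- and normal-mode Hamiltonians in superconducting quantum circuits," arXiv:2612.21910, 2026.

[7] S. González-García et al., "Multi-target density matrix renormalization group X algorithm and its application to circuit quantum electrodynamics," arXiv:2506.24109, 2025.

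[8] S. Pettersson Fors et al., "Modeling couplings and quench dynamics of hundred-qubit quantum processors," arXiv:2611.25053, 2026.

[9] S. Léger et al., "Observation of quantum many-body effects due to zero point fluctuations in superconducting circuits," *Nat. Commun.* 10, 5259, 2019.

[10] "Hadron masses from the lattice bootstrap," arXiv:2612.35624, 2026.

[11] J. Ginibre, "General formulation of Griffiths' inequalities," *Commun. Math. Phys.* 16, 310, 1970.

[12] J. Fröhlich and Y. M. Park, "Correlation inequalities and the thermodynamic limit for classical and quantum continuous systems," *Commun. Math. Phys.* 59, 235, 1978.

[13] O. Regev and N. Stephens-Davidowitz, "An inequality for Gaussians on lattices," *SIAM J. Discrete Math.* 31, 749, 2017.

[14] O. Bohigas, A. M. Lane, and J. Martorell, "Sum rules for nuclear collective excitations," *Phys. Rep.* 51, 267, 1979.

[15] N. J. Lehmann, "Beiträge zur numerischen Lösung linearer Eigenwertprobleme I," *Z. Angew. Math. Mech.* 29, 341, 1949.

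[16] E. H. Lieb, "Two theorems on the Hubbard model," *Phys. Rev. Lett.* 62, 1201, 1989.

[17] S. Lifson and J. L. Jackson, "On the self-diffusion of ions in a polyelectrolyte solution," *J. Chem. Phys.* 36, 2410, 1962.

[18] *NIST Digital Library of Mathematical Functions*, §28.8.
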